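\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Stirring suppresses phase separation]{A short proof that stirring
suppresses phase separation in the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary mixtures governed by the Cahn--Hilliard equation tend to separate into
their two phases. Feng, Feng, Iyer and Thiffeault proved that stirring by an
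incompressible flow with a small enough dissipation time prevents this, and
drives the concentration to its mean at any prescribed exponential rate.
We give a short proof of their theorem that treats two and three dimensions
together. We stop at the first time the solution reaches the claimed bound, and
test the equation against a solution of the adjoint linear problem.
The proof also weakens the hypothesis in three dimensions, and shows that the
smallness thresholds can be chosen independently of the initial data.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous binary mixture that is cooled rapidly breaks up into regions
occupied by a single phase. Cahn and Hilliard~\cite{CH58} described this process
through the normalized difference~$c$ of the two concentrations, so that the pure
phases are $c=\pm1$. If the mixture is also stirred by a divergence-free velocity
field~$u$, then $c$ obeys the \emph{advective Cahn--Hilliard equation}
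\begin{equation}\label{e:ach}
  \partial_t c+u\cdot\nabla c+\gamma\Delta^2c=\Delta(c^3-c)\,.
\end{equation}
Here $\gamma>0$, and $\sqrt\gamma$ is the typical width of an interface.
We work on the torus $\T^d=\R^d/\Z^d$, where the mean
$\bar c=\int_{\T^d}c\,dx$ is conserved.

The term $-\Delta c$ on the right of~\eqref{e:ach} amplifies long waves, while
stirring converts long waves into short ones, which the hyperdiffusion damps.
Simulations show that vigorous stirring can win this competition and homogenize
the mixture~\cite{ONT07}. Feng, Feng, Iyer and Thiffeault~\cite{FFIT20} proved
that it does. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{Exponential decay to the mixed state}

The effectiveness of the stirring is measured using the linear
\emph{advection-hyperdiffusion equation}
\begin{equation}\label{e:ad}
  \partial_t\psi+u\cdot\nabla\psi+\gamma\Delta^2\psi=0\,.
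\end{equation}
Its solution operator $\mathcal S_{s,t}\colon\psi(s)\mapsto\psi(t)$ is a
contraction on the space $\dot L^2$ of mean-zero functions in $L^2(\T^d)$.

\begin{definition}[Dissipation time, see~\cite{FW03,FFIT20}]\label{d:dtime}
The \emph{dissipation time} of $u$ is
\[
  \tau_2^*(u,\gamma)=\inf\bigl\{t\geq0:
  \norm{\mathcal S_{s,s+t}}_{\dot L^2\to\dot L^2}\leq\tfrac12
  \text{ for every }s\geq0\bigr\}\,.
\]
\end{definition}

The result we prove is the following.

\begin{theorem}\label{t:main}
Let $d\in\{2,3\}$, $\gamma>0$, $\beta>1$ and $\mu>0$. Let
$u\in L^\infty((0,\infty);W^{1,\infty}(\T^d))$ be divergence free, and let $c$ be
the solution of~\eqref{e:ach} with initial data $c_0\in H^2(\T^d)$.
There are times $T_0,T_1>0$, depending only on $\norm{c_0-\bar c}_{L^2}$,
$\bar c$, $\beta$, $\gamma$ and $\mu$, such that
\begin{equation}\label{e:decay}
  \norm{c(t)-\bar c}_{L^2}\leq\beta e^{-\mu t}\norm{c_0-\bar c}_{L^2}
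  \qquad\text{for all }t\geq0
\end{equation}
in each of the following cases:
\begin{enumerate}
  \item $d=2$ and $\tau_2^*(u,\gamma)<T_0$;
  \item $d=3$ and $(1+\norm{\nabla u}_{L^\infty})^{1/4}\,\tau_2^*(u,\gamma)<T_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of~\cite{FFIT20} is this statement with the exponent $1/2$ in
place of $1/4$. That is a stronger hypothesis, so Theorem~\ref{t:main} contains
their result. We do not know whether the factor involving $\nabla u$ can be
removed altogether.
\end{remark}

A few additional lines remove the dependence on the initial data. Thus a single
flow homogenizes every initial state.

\begin{proposition}\label{p:uniform}
In Theorem~\ref{t:main}, the times $T_0$ and $T_1$ can be chosen to depend only
on $\beta$, $\gamma$ and $\mu$.
\end{proposition}

Flows to which Theorem~\ref{t:main} applies are obtained in~\cite{FFIT20} by
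speeding up mixing flows. In two dimensions, cellular flows also
work~\cite{FX22}. Shear flows, which remove the variation of $c$ in some
directions only, are studied in~\cite{FFMX25,FFHMQ26}, and~\cite{MFN25} surveys
the subject.

\subsection{Comparison with earlier proofs}

The only earlier proof of~\eqref{e:decay} that we know is the one
in~\cite{FFIT20}. It is related to the work of Iyer, Xu and
Zlato\v s~\cite{IXZ21} on second-order equations (see also~\cite{KX16}).
Time is divided into short intervals, and on each there are two cases.
If the average of $\norm{\Delta c}_{L^2}^2$ is large, the energy inequality gives
decay. If it is small, one uses Duhamel's formula and estimates
$\Delta(c^3-c)$ in~$L^2$. In three dimensions this estimate needs a bound on
$\norm{\nabla c}_{L^2}$ that is uniform in time. That bound comes from the
evolution of the free energy, started at an intermediate time selected by
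Chebyshev's inequality.

From~\cite{FFIT20} we keep the $L^2$ energy inequality, and the observation that
a solution which decays slowly has $\norm{\Delta c}_{L^2}^2$ bounded on average.
We make two changes. First, we look only at the first time~$T$ at which
$e^{\mu t}\norm{c(t)-\bar c}_{L^2}$ reaches the level allowed
by~\eqref{e:decay}. This removes the two cases and the iteration. It also removes
the selection of a good time, because $\norm{\Delta c(T)}_{L^2}$ is automatically
bounded. Second, we test~\eqref{e:ach} against the solution of the adjoint
of~\eqref{e:ad} that equals $c-\bar c$ at time~$T$. One derivative then moves from
the nonlinearity to the solution of a linear equation. As a result we need
neither the free energy nor any evolution estimate for $\nabla c$.

Both devices are standard in other settings. The first is a continuity argument,
and the second is the usual duality method, applied to drift-diffusion equations
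in~\cite{KN10}, for instance. The idea that a regular function which survives the
stirring forces a lower bound on the dissipation time goes back at least to the
eigenfunction obstruction of Constantin, Kiselev, Ryzhik and
Zlato\v s~\cite{CKRZ08}.

\subsection{Plan of the paper}

Section~\ref{s:decay} contains the entire proof of Theorem~\ref{t:main}.
Proposition~\ref{p:uniform} is proved in Section~\ref{s:uniform}.

\section{Exponential decay to the mixed state}\label{s:decay}

As in~\cite{FFIT20}, a solution means a strong solution, that is, one belonging to
\begin{equation}\label{e:class}
  L^2(J;H^4(\T^d))\cap H^1(J;L^2(\T^d))\subset C(J;H^2(\T^d))
\end{equation}
on every compact time interval~$J$. For $H^2$ data, both~\eqref{e:ach}
and~\eqref{e:ad} have a unique global solution of this kind. (See~\cite{EZ86}
for~\eqref{e:ach} with $u=0$; the advection is a linear term of lower order.
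The inclusion in~\eqref{e:class} is~\cite[Chapter~1, Theorem~3.1]{LM72}.)
This regularity justifies all the computations below.

We write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the norm and inner product of
$L^2(\T^d)$. For mean-zero $f\in H^2(\T^d)$ and $d\in\{2,3\}$ we use the
inequalities
\begin{equation}\label{e:interp}
  \norm{\nabla f}^2\leq\norm{f}\,\norm{\Delta f}\,,
  \qquad
  \norm{f}_{L^\infty}^2\leq C\norm{f}^{2-d/2}\norm{\Delta f}^{d/2}\,.
\end{equation}
The first is an integration by parts. The second is Agmon's inequality, which
follows by splitting the Fourier series of $f$ at
$\abs{k}^2=\norm{\Delta f}/\norm{f}$ and applying Cauchy--Schwarz to each part.

Decreasing $\beta$ only strengthens~\eqref{e:decay}, so we assume $\beta\leq3/2$.
Set
\[
  \theta=c-\bar c\,,\qquad
  L=\norm{\nabla u}_{L^\infty}\,,\qquad
  K=2\mu+\frac1\gamma\,,\qquad
  \tau_0=\frac{2\ln\beta}{K}\,.
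\]
The letter $C$ denotes positive constants that depend only on $\gamma$ and~$\mu$.

The idea is to show that a solution violating~\eqref{e:decay} would be so regular,
on some short time interval, that the nonlinearity could not make up for the loss
caused by the linear evolution. Our first lemma provides this interval.

\begin{lemma}\label{l:crossing}
Suppose that~\eqref{e:decay} fails, and let $0<\tau\leq\tau_0$. Then there is a
time $T\geq\tau$ such that $B=\norm{\theta(T)}$ satisfies
$0<B\leq\beta\norm{\theta(0)}$ and, with $I=[T-\tau,T]$,
\begin{gather}
  \label{e:onI}
  \sup_I\norm{\theta}\leq\tfrac32B\,,\qquad
  \int_I\norm{\Delta\theta}^2\,dt\leq C\tau B^2\,,\\
  \label{e:atT}
  \gamma\norm{\Delta\theta(T)}^2+6\norm{(c\nabla c)(T)}^2\leq KB^2\,.
\end{gather}
\end{lemma}

Our test function will solve the adjoint problem
\begin{equation}\label{e:adjoint}
  \partial_t\phi+u\cdot\nabla\phi-\gamma\Delta^2\phi=0\quad\text{on }I\,,
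  \qquad\phi(T)=\theta(T)\,.
\end{equation}
Reversing time turns this into~\eqref{e:ad} with velocity $-u(T-t)$, so it has a
strong solution. The second lemma bounds its gradient.

\begin{lemma}\label{l:adjoint}
In the setting of Lemma~\ref{l:crossing}, the solution of~\eqref{e:adjoint}
satisfies
\begin{equation}\label{e:gradphi}
  \int_I\norm{\nabla\phi}^4\,dt\leq CB^4
  \qquad\text{and}\qquad
  \sup_I\norm{\nabla\phi}^4\leq C(1+L)B^4\,.
\end{equation}
\end{lemma}

We first deduce the theorem, and then prove the two lemmas.

\subsection{The two- and three-dimensional cases}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\tau_2^*=\tau_2^*(u,\gamma)<\tau_0$ and that~\eqref{e:decay} fails.
Fix $\tau\in(\tau_2^*,\tau_0)$, and take $T$, $B$, $I$ and $\phi$ as above.
Let $\psi$ solve~\eqref{e:ad} on $I$ with $\psi(T-\tau)=\theta(T-\tau)$.
Since $\tau>\tau_2^*$, Definition~\ref{d:dtime} and~\eqref{e:onI} give
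$\norm{\psi(T)}\leq\frac34B$. The operator $u\cdot\nabla$ is skew-symmetric and
$\Delta^2$ is symmetric, so~\eqref{e:ach}, \eqref{e:ad} and~\eqref{e:adjoint} imply
\[
  \partial_t\ip{\theta-\psi,\phi}=\ip{\Delta(c^3-c),\phi}
  =-\ip{(3c^2-1)\nabla\theta,\nabla\phi}\,.
\]
Integrating over $I$ yields
\begin{equation}\label{e:duality}
  \tfrac14B^2\leq\ip{\theta(T)-\psi(T),\theta(T)}
  \leq\int_I\norm{3c^2-1}_{L^\infty}\norm{\nabla\theta}\,\norm{\nabla\phi}\,dt\,.
\end{equation}

Put $a(t)=1+\norm{\Delta\theta(t)}/B$ and $M=1+\bar c^2+B^2$.
By~\eqref{e:interp} and~\eqref{e:onI}, on $I$ we have
\[
  \norm{3c^2-1}_{L^\infty}\leq1+6\bar c^2+6\norm{\theta}_{L^\infty}^2
  \leq CMa^{d/2}\,,
  \qquad
  \norm{\nabla\theta}\leq CBa^{1/2}\,.
\]
Hence~\eqref{e:duality} and~\eqref{e:onI} give
\[
  B\leq CM\int_Ia^{(d+1)/2}\norm{\nabla\phi}\,dt\,,
  \qquad\text{where}\qquad\int_Ia^2\,dt\leq C\tau\,.
\]
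When $d=2$, apply H\"older's inequality with exponents $4/3$ and $4$, and the
first bound in~\eqref{e:gradphi}. When $d=3$, apply the second bound
in~\eqref{e:gradphi}. After dividing by $B$ we obtain
\begin{equation}\label{e:lower}
  1\leq C_*M\tau^{3/4}\quad(d=2)\,,
  \qquad
  1\leq C_*M(1+L)^{1/4}\tau\quad(d=3)\,,
\end{equation}
for some $C_*=C_*(\gamma,\mu)$. Now
$M\leq M_0:=1+\bar c^2+\beta^2\norm{\theta(0)}^2$. If we define
\begin{equation}\label{e:thresholds}
  T_0=\min\bigl\{\tau_0,(C_*M_0)^{-4/3}\bigr\}\,,
  \qquad
  T_1=\min\bigl\{\tau_0,(C_*M_0)^{-1}\bigr\}\,,
\end{equation}
then either hypothesis of the theorem implies $\tau_2^*<\tau_0$, and
contradicts~\eqref{e:lower} for $\tau$ close to $\tau_2^*$.
Thus~\eqref{e:decay} holds.
\end{proof}

\subsection{The first crossing time (Lemma~\ref{l:crossing})}

\begin{proof}[Proof of Lemma~\ref{l:crossing}]
Testing~\eqref{e:ach} against $\theta$ and using~\eqref{e:interp} gives
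\[
  \tfrac12\partial_t\norm{\theta}^2+\gamma\norm{\Delta\theta}^2
  +3\norm{c\nabla c}^2=\norm{\nabla\theta}^2
  \leq\frac\gamma2\norm{\Delta\theta}^2+\frac1{2\gamma}\norm{\theta}^2\,.
\]
Since $c$ is continuous in time with values in $H^2$, the identity above shows
that $y(t)=e^{2\mu t}\norm{\theta(t)}^2$ is of class $C^1$. Therefore, at every
time,
\begin{equation}\label{e:energy}
  y'+e^{2\mu t}\bigl(\gamma\norm{\Delta\theta}^2+6\norm{c\nabla c}^2\bigr)
  \leq Ky\,.
\end{equation}
In particular $y(t)\leq e^{Kt}y(0)$. As~\eqref{e:decay} fails, we must have
$y(0)>0$, and there is a first time $T$ with $y(T)=\beta^2y(0)$. It satisfies
$T\geq\tau_0\geq\tau$ and $B=\beta e^{-\mu T}\norm{\theta(0)}$.

By the choice of $T$ we have $y\leq y(T)$ on $I$. So on $I$ we have
$\norm{\theta}\leq e^{\mu\tau}B$, where $e^{\mu\tau}\leq\beta\leq3/2$.
Integrating~\eqref{e:energy} over $I$ gives
\[
  \gamma e^{2\mu(T-\tau)}\int_I\norm{\Delta\theta}^2\,dt
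  \leq y(T-\tau)-y(T)+K\tau y(T)\leq K\tau e^{2\mu T}B^2\,,
\]
which proves~\eqref{e:onI}. Finally $y'(T)\geq0$, so~\eqref{e:energy} at time~$T$
gives~\eqref{e:atT}.
\end{proof}

\subsection{The adjoint solution (Lemma~\ref{l:adjoint})}

\begin{proof}[Proof of Lemma~\ref{l:adjoint}]
Testing~\eqref{e:adjoint} against $\phi$ gives
$\partial_t\norm{\phi}^2=2\gamma\norm{\Delta\phi}^2$. Hence $\norm{\phi}\leq B$
on~$I$, and
\[
  \int_I\norm{\nabla\phi}^4\,dt\leq B^2\int_I\norm{\Delta\phi}^2\,dt
  \leq\frac{B^4}{2\gamma}\,.
\]
Testing against $-\Delta\phi$ and using $\nabla\cdot u=0$ gives
\[
  \tfrac12\partial_t\norm{\nabla\phi}^2
  =\gamma\norm{\nabla\Delta\phi}^2
  -\sum_{i,j}\int_{\T^d}\partial_ju_i\,\partial_i\phi\,\partial_j\phi\,dx
  \geq-L\norm{\nabla\phi}^2\,.
\]
So $\partial_t\norm{\nabla\phi}^4\geq-4L\norm{\nabla\phi}^4$. Integrating this
from $t\in I$ to $T$, and using~\eqref{e:interp} and~\eqref{e:atT}, we find
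\[
  \norm{\nabla\phi(t)}^4
  \leq\norm{\nabla\theta(T)}^4+4L\int_I\norm{\nabla\phi}^4\,ds
  \leq\frac{K+2L}{\gamma}\,B^4\,.\qedhere
\]
\end{proof}

\section{Thresholds independent of the initial data
(Proposition~\ref{p:uniform})}\label{s:uniform}

The initial data entered~\eqref{e:thresholds} only through the bound $M\leq M_0$.
We now bound $M$ using the term $\norm{c\nabla c}^2$ in~\eqref{e:atT}, which has
played no role so far. This is the familiar mechanism by which the cubic term
produces an absorbing ball (see~\cite[Chapter~III]{Temam97}).

\begin{proof}[Proof of Proposition~\ref{p:uniform}]
Let $g(z)=z\abs{z}$. Checking equal and opposite signs separately shows that
$(g(z)-g(w))(z-w)\geq\frac12(\abs{z}+\abs{w})(z-w)^2$ for all $z,w\in\R$.
Evaluate everything at the time $T$ of Lemma~\ref{l:crossing}. Since $\theta$ has
mean zero, $\abs{c}+\abs{\bar c}\geq\max\{\abs{\theta},\abs{\bar c}\}$, and
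$\norm{\theta}_{L^3}\geq B$, we have
\[
  \ip{g(c),\theta}=\ip{g(c)-g(\bar c),\theta}
  \geq\tfrac12\int_{\T^d}(\abs{c}+\abs{\bar c})\,\theta^2\,dx
  \geq\tfrac12\max\{B,\abs{\bar c}\}\,B^2\,.
\]
On the other hand, the Poincar\'e inequality and~\eqref{e:atT} give
\[
  \ip{g(c),\theta}\leq\frac{B}{2\pi}\norm{\nabla(g(c))}
  =\frac B\pi\norm{c\nabla c}\leq\tfrac12\sqrt K\,B^2\,.
\]
Thus $M=1+\bar c^2+B^2\leq1+2K$, and we may replace $M_0$ by $1+2K$
in~\eqref{e:thresholds}.
\end{proof}

\begin{thebibliography}{FFHMQ26}

\bibitem[CH58]{CH58}
J.~W. Cahn and J.~E. Hilliard.
Free energy of a nonuniform system. I. Interfacial free energy.
\emph{J. Chem. Phys.}, 28(2):258--267, 1958.

\bibitem[CKRZ08]{CKRZ08}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v s.
Diffusion and mixing in fluid flow.
\emph{Ann. of Math. (2)}, 168(2):643--674, 2008.

\bibitem[EZ86]{EZ86}
C.~M. Elliott and S.~Zheng.
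On the Cahn--Hilliard equation.
\emph{Arch. Rational Mech. Anal.}, 96(4):339--357, 1986.

\bibitem[FFHMQ26]{FFHMQ26}
Y.~Feng, Y.~Feng, W.~Han, A.~L. Mazzucato, and S.~Qin.
Enhanced dissipation for time-dependent planar helical shear flows and
applications to the Cahn--Hilliard equation. arXiv:2612.03807, 2026.

\bibitem[FFIT20]{FFIT20}
Y.~Feng, Y.~Feng, G.~Iyer, and J.-L. Thiffeault.
Phase separation in the advective Cahn--Hilliard equation.
\emph{J. Nonlinear Sci.}, 30, 2020. arXiv:1912.12714.

\bibitem[FFMX25]{FFMX25}
Y.~Feng, Y.~Feng, A.~L. Mazzucato, and X.~Xu.
Phase separation for the 2D Cahn--Hilliard equation with a background shear flow.
arXiv:2509.15773, 2025.

\bibitem[FW03]{FW03}
A.~Fannjiang and L.~Wo\l owski.
Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional
torus. \emph{J. Statist. Phys.}, 113(1--2):335--378, 2003.

\bibitem[FX22]{FX22}
Y.~Feng and X.~Xu.
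Dissipation enhancement of cellular flows in general advection diffusion
equations. arXiv:2210.16801, 2022.

\bibitem[IXZ21]{IXZ21}
G.~Iyer, X.~Xu, and A.~Zlato\v s.
Convection-induced singularity suppression in the Keller--Segel and other
non-linear PDEs. \emph{Trans. Amer. Math. Soc.}, 374, 2021. arXiv:1908.01941.

\bibitem[KN10]{KN10}
A.~Kiselev and F.~Nazarov.
Variation on a theme of Caffarelli and Vasseur.
\emph{J. Math. Sci.}, 166:31--39, 2010.

\bibitem[KX16]{KX16}
A.~Kiselev and X.~Xu.
Suppression of chemotactic explosion by mixing.
\emph{Arch. Ration. Mech. Anal.}, 222(2):1077--1112, 2016.

\bibitem[LM72]{LM72}
J.-L. Lions and E.~Magenes.
\emph{Non-homogeneous boundary value problems and applications}, Vol.~I.
Springer, 1972.

\bibitem[MFN25]{MFN25}
A.~L. Mazzucato, Y.~Feng, and C.~Nobili.
Enhanced dissipation by advection and applications to PDEs.
arXiv:2501.17695, 2025.

\bibitem[ONT07]{ONT07}
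L.~\'O~N\'araigh and J.-L. Thiffeault.
Bubbles and filaments: Stirring a Cahn--Hilliard fluid.
\emph{Phys. Rev. E}, 75:016216, 2007.

\bibitem[Tem97]{Temam97}
R.~Temam.
\emph{Infinite-dimensional dynamical systems in mechanics and physics}.
Springer, second edition, 1997.

\end{thebibliography}

\end{document}
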